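\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Diophantine threshold for perturbed quadratics]{Ergodic Averages Along Slowly Perturbed Quadratics: The Diophantine Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study almost everywhere convergence of ergodic averages along $\floor{\theta n^2+n+\log n}$ for irrational $\theta$. The answer is known to depend on $\theta$, and the case $\theta=\pi$ was recently listed as open. We locate the transition in terms of the continued fraction denominators $v_k$ of $\theta$. If the upper limit of $\log\log v_{k+1}/(\log v_k\log\log v_k)$ is less than $1/\log 2$, the pointwise ergodic theorem holds in $L^2$. If it is greater, the sequence is strong sweeping out. We also find the threshold in $L^p$ for $1<p<2$. The sequence is good for all $p>1$ exactly when $\log v_{k+1}\le v_k^{1+o(1)}$, which includes $\theta=\pi$.
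\end{abstract}

\maketitle

\section{Introduction}

For an irrational number $\theta$, let $a_\theta(n)=\floor{\theta n^2+n+\log n}$. This paper asks for which $\theta$ the averages
\[
\frac1N\sum_{n=1}^N f(T^{a_\theta(n)}x)
\]
converge almost everywhere. Without the logarithm they converge for every $\theta$ and every $f\in L^p$, $p>1$, by a theorem of Bourgain \cite{Bou}. The slowly growing term can destroy convergence. Boshernitzan, Kolesnik, Quas, and Wierdl discovered that whether it does so depends on the coefficients (see Section~\ref{sec:background} for the terminology).

\begin{theorem}[\cite{BKQW}]\label{thm:BKQW}
The sequence $\floor{n^2+\log n}$ is not universally good for $L^2$. The sequence $a_\theta$ is universally good for $L^2$ when $\theta=\sqrt2$, but there are irrational $\theta$ for which it is not.
\end{theorem}

This leaves the problem of deciding which $\theta$ are good. Daskalakis, Mirek, and Wierdl \cite[Section 1.1]{DMW} record as open whether $a_\pi$ is universally good for every $p>1$. We answer that question and determine where the transition occurs. Let $u_k/v_k$ be the convergents of $\theta$, and set
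\[
\Lambda(\theta)=\limsup_{k\to\infty}\frac{\log\log v_{k+1}}{\log v_k\,\log\log v_k},
\qquad
\lambda(\theta)=\limsup_{k\to\infty}\frac{\log\log v_{k+1}}{\log v_k}.
\]
In Section~\ref{sec:conv}, we prove convergence when these quantities are small. The perturbation need not be logarithmic, or even monotone.

\begin{theorem}\label{thm:conv}
Let $\theta$ be irrational, and let $r\colon[1,\infty)\to\R$ be continuously differentiable with $r'(t)=O(t^{-19/20})$. Suppose that either
\begin{enumerate}
\item $p=2$ and $\Lambda(\theta)<1/\log 2$; or
\item $1<p<2$ and $\lambda(\theta)<p/(2-p)$.
\end{enumerate}
Then in every system $(X,\mu,T)$, and for every $f\in L^p(\mu)$,
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N f\big(T^{\floor{\theta n^2+n+r(n)}}x\big)=f^*(x)
\]
for almost every $x$, where $f^*$ is the conditional expectation of $f$ on the invariant sets.
\end{theorem}

In Section~\ref{sec:div}, we show that both constants are sharp for $r(t)=\log t$.

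\begin{theorem}\label{thm:div}
Let $\theta$ be irrational.
\begin{enumerate}
\item If $\Lambda(\theta)>1/\log2$, then $a_\theta$ has the strong sweeping out property.
\item If $1<p<2$ and $\lambda(\theta)>p/(2-p)$, then in every non-atomic ergodic system there is a non-negative $f\in L^p$ whose averages along $a_\theta$ are unbounded almost everywhere.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:pi}
The sequence $a_\theta$ is universally good for every $p>1$ if and only if $\lambda(\theta)\le1$. In particular, $\floor{\pi n^2+n+\log n}$ is universally good for every $p>1$.
\end{corollary}

\begin{proof}
The equivalence follows from Theorems~\ref{thm:conv} and~\ref{thm:div}, since $p/(2-p)$ decreases to $1$ as $p\downarrow1$. Mahler \cite{Mah} proved that $|\pi-u/v|>v^{-42}$ for all integers $u$ and $v\ge2$. Hence $v_{k+1}<v_k^{41}$ for large $k$, and $\lambda(\pi)=0$.
\end{proof}

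If $1<\lambda(\theta)<\infty$, then $a_\theta$ has critical exponent $2\lambda(\theta)/(1+\lambda(\theta))$. Sequences that are good for some exponents and not for others were first constructed by Bellow \cite{Bel}.

\begin{remark}
Given Mahler's bound, the case $\theta=\pi$ uses only the easy, non-resonant part of our proof. The substance of the theorems concerns Liouville numbers. We do not decide the boundary cases $\Lambda(\theta)=1/\log 2$ and $\lambda(\theta)=p/(2-p)$. We also do not treat $L^1$ or polynomials of higher degree.
\end{remark}

Our divergence argument parallels the work of Loyd and Mondal \cite{LM} on $\Omega(n)$ and other sequences of slow growth. Building on \cite{dJR,JW}, they obtain divergence by showing that each average is concentrated in a window that is short compared with the range through which the windows move \cite[Proposition 6.1]{LM}. A quadratic sequence has no such window in $\Z$, but it has one modulo a suitable real number. If $u/v$ is a convergent and $v'$ is the next denominator, then
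\[
\theta n^2+n=c\,(un^2+vn)+O(1)\quad\text{for }n\le v',\qquad c=\theta/u.
\]
Let $Q$ be a product of $m$ primes not dividing $2u$. Modulo $cQ$, each average along $a_\theta$ is concentrated on a translate of one set, whose density is about $v2^{-m}$. The logarithm carries this set through all of its translates as long as $Q$ is smaller than about $v\log v'$. Choosing $m$ as large as possible produces the constant $\log 2$. The scarcity of squares to highly composite moduli is a familiar source of counterexamples; see \cite{BKQW,BM}.

The main work is to show that no other construction does better. As in \cite{LM}, we regroup by the number of prime factors, estimate the bulk and the tail separately, and sum the errors along a doubly exponential sequence of times. Here the integers being regrouped are the denominators of the resonant frequencies. Let $\Sigma=\Sigma(R,L)$ be the set of non-zero rationals $\alpha$ with $|\alpha|\le1/L$ and denominator $q(\alpha)\le R$. Write $e(t)=e^{2\pi it}$, and consider
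\begin{equation}\label{eq:F}
F(x)=\sum_{\alpha\in\Sigma}\frac{c_\alpha}{\sqrt{q(\alpha)}}\,e(\alpha x),
\qquad [F]:=\Big(\sum_{\alpha\in\Sigma}|c_\alpha|^2\Big)^{1/2}.
\end{equation}
The sharp constant in Theorem~\ref{thm:conv} comes from the following inequality.

\begin{prop}\label{prop:sharp}
Fix $\eps>0$ and $C_0\ge1$, and let $J$ be sufficiently large. Suppose that
\[
J\le R\le J^{C_0},\qquad L\ge 2^{(1+\eps)\log J/\log\log J},
\]
and that $U\subset\R$ is an interval of integer length $H\ge e^{\sqrt J}$. Then any $n\le J$ functions $F_1,\dots,F_n$ of the form \eqref{eq:F} satisfy
\[
\frac1H\int_U\max_i|F_i(x)|^2\,dx\ll e^{-\sqrt{\log J}}\max_i\,[F_i]^2 .
\]
\end{prop}

For the bulk, we use orthogonality between different denominators, in the spirit of Ionescu and Wainger \cite{IW}, obtained here from an inequality of Ricard and Xu \cite{RX}. For the tail, we restrict a measure to residue classes on which it is well spread. This device is borrowed from work on sunflowers \cite{ALWZ} and on global hypercontractivity \cite{KLM}, which Green and Sawhney \cite{GS} applied to the squares.

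Finally, Loyd and Mondal show that a weaker form of averaging restores convergence along $\Omega(n)$. In Section~\ref{sec:log}, we observe that our estimates give the same conclusion for every $a_\theta$.

\begin{theorem}\label{thm:log}
For every irrational $\theta$, every system $(X,\mu,T)$, and every $f\in L^p(\mu)$ with $p>1$,
\[
\lim_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\frac{f(T^{a_\theta(n)}x)}{n}=f^*(x)
\]
for almost every $x$.
\end{theorem}

Weighted averages along Hardy field sequences are studied systematically by Bergelson, Mondal, and Son \cite{BMS}. We include Theorem~\ref{thm:log} as a complement and make no claim of priority for it.

\section{Background and Notation}\label{sec:background}

\subsection{Measure-preserving systems}
A \emph{system} $(X,\mu,T)$ is an invertible measure-preserving transformation of a standard probability space. Its \emph{suspension} is the flow on $X\times[0,1)$ given by
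\[
\widetilde T_t(x,s)=\big(T^{\floor{s+t}}x,\ s+t-\floor{s+t}\big).
\]
By Calder\'on's transference principle \cite{Cal}, an $L^p(\R)$ bound for the maximal function of finitely many convolutions with finite measures holds, with the same constant, for the corresponding averages along any flow. Measures without compact support are covered by approximating them in total variation.

\subsection{The Strong Sweeping Out Property}

\begin{defn}
An integer sequence $(a_n)$ is \emph{universally good for $L^p$} if $\frac1N\sum_{n\le N}f(T^{a_n}x)$ converges almost everywhere for every system and every $f\in L^p$. It has the \emph{strong sweeping out property} if every non-atomic ergodic system contains sets $E$ of arbitrarily small measure for which the averages of $\one_E$ have upper limit $1$ and lower limit $0$ almost everywhere.
\end{defn}

\subsection{Analytic Notation}
The letter $\ell$ always denotes a prime. We write $\omega(n)$ and $\Omega(n)$ for the number of prime factors of $n$, counted without and with multiplicity. For an interval $U$, the symbol $\avg_{t\in U}$ denotes the integral average, and $\norm{g}_{L^p(U)}=(\avg_{t\in U}|g(t)|^p)^{1/p}$. We set $\widehat g(\xi)=\int g(x)e(\xi x)\,dx$, and $\mathcal M$ is the Hardy--Littlewood maximal operator on $\R$. The Fej\'er kernel
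\[
W(t)=4\Big(\frac{\sin(\pi t/2)}{\pi t/2}\Big)^2
\]
is non-negative, is at least $1$ on $[-1,1]$, and has integral $8$. Its Fourier transform is supported in $[-1/2,1/2]$.

\begin{lemma}[\cite{RX}]\label{lem:RX}
Let $\mathcal E$ be a conditional expectation on a probability space, and let $2\le s<\infty$. Every complex-valued $F\in L^s$ satisfies
\[
\norm{F}_s^2\le\norm{\mathcal EF}_s^2+(s-1)\norm{F-\mathcal EF}_s^2 .
\]
\end{lemma}

\section{Arithmetic Estimates}

\subsection{Classical Results}
The convergents of $\theta$ satisfy
\begin{equation}\label{eq:cf}
\frac1{2v_{k+1}}<|v_k\theta-u_k|<\frac1{v_{k+1}},
\end{equation}
and every reduced fraction with $|v\theta-u|<1/(2v)$ is a convergent. We use Weyl's inequality in the following form; see \cite[Proposition 4.3]{GT}. Here $\norm{\cdot}$ is the distance to the nearest integer.

\begin{lemma}\label{lem:weyl}
There is an absolute constant $C$ with the following property. If $0<\delta<1/2$ and $|\sum_{n=1}^Ye(\alpha_2n^2+\alpha_1n)|\ge\delta Y$, then some integer $1\le q\le\delta^{-C}$ satisfies $\norm{q\alpha_i}\le\delta^{-C}Y^{-i}$ for $i=1,2$.
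\end{lemma}

\begin{lemma}\label{lem:gauss}
Let $P(n)=un^2+vn$ with $(u,v)=1$. For a reduced fraction $h/q$, set
\[
S(h/q)=\frac1q\sum_{n\bmod q}e(hP(n)/q).
\]
Then $|S(h/q)|^2\le2/q$.
\end{lemma}

\begin{proof}
If a prime $\ell$ divides both $u$ and $q$, then replacing $n$ by $n+q/\ell$ multiplies the sum by $e(hv/\ell)\ne1$, so the sum vanishes. Otherwise, expanding the square gives $|S(h/q)|^2\le q^{-1}\#\{m\bmod q: q\mid 2um\}\le2/q$.
\end{proof}

\subsection{Divisors in Short Intervals}
For $1\le\beta\le2$ and $m\in\Z$, define
\[
\tau(m)=\sum_{d\mid m,\ 1\le d\le R}\beta^{\omega(d)} .
\]
The next lemma bounds the mean of $\tau$ over a short interval whose center is drawn from an arbitrary set of density $1/J$.

\begin{lemma}\label{lem:divisor}
Let $R$ be large, and suppose that $1\le J\le R$, $K\ge9$, $L\ge1$, and $H\ge R^{3\log R}$. Set $\kappa=\log(1+\beta)/\log K$. Let $w$ be a measure on $\Z\cap[-H,H]$ of total mass at most $1$, with $w(x)\le J/H$ for all $x$. Then
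\[
\sum_xw(x)\,\frac1L\sum_{|h|\le2L}\tau(x+h)\le(\log R)^{CK}\Big(1+\frac{(3J)^\kappa}{L}\Big),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Call a positive integer \emph{rough} if all of its prime factors lie in $(4K,R]$. The integers $d\le R$ composed of primes at most $4K$ have total weight
\[
\sum\beta^{\omega(d)}\le\Big(1+\frac{2\log R}{\log2}\Big)^{4K}=(\log R)^{O(K)}.
\]
We may therefore restrict the sum defining $\tau$ to rough $d$. By Mertens' estimate,
\begin{equation}\label{eq:mertens}
\sum_{d\text{ rough}}\frac{(2K)^{\Omega(d)}}{d}=\prod_{4K<\ell\le R}\Big(1-\frac{2K}\ell\Big)^{-1}\le(\log R)^{O(K)}.
\end{equation}

We remove residue classes from the support of $w$ one at a time. Let $w_i$ be the measure remaining at step $i$, let $m_i$ be its mass, and suppose that $m_i\ge R^{-2}$. Among all classes $b+Q\Z$ with $Q\le H$ rough, choose one that maximizes
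\[
w_i(b+Q\Z)\,Q\,K^{-\Omega(Q)} .
\]
The maximum is at least $m_i$, since $Q=1$ is allowed. On the other hand, $w_i(b+Q\Z)\le3J/Q$. Hence
\begin{equation}\label{eq:OmegaQ}
K^{\Omega(Q)}\le3J/m_i .
\end{equation}
In particular, $\Omega(Q)\le2\log R$, and so $QR\le H$. Let $w_{i+1}$ be $w_i$ with this class deleted.

Write a rough $d\le R$ as $d_0d_1$, where $d_0=(d,Q)$. The set of $x\in b+Q\Z$ with $d\mid x+h$ is empty unless $d_0\mid b+h$. In that case it is a single class modulo $Qd_1\le H$, and by maximality its $w_i$-mass is at most $(m_i-m_{i+1})K^{\Omega(d_1)}/d_1$. At most $4L/d_0+1$ of the integers $|h|\le 2L$ satisfy $d_0\mid b+h$. The deleted class therefore contributes at most
\[
(m_i-m_{i+1})\sum_{d_0\mid Q}\beta^{\omega(d_0)}\Big(\frac4{d_0}+\frac1L\Big)\sum_{d_1\text{ rough}}\frac{(2K)^{\Omega(d_1)}}{d_1}.
\]
By \eqref{eq:OmegaQ} and the bound $\kappa\le1/2$,
\[
\sum_{d_0\mid Q}\beta^{\omega(d_0)}\le(1+\beta)^{\Omega(Q)}\le(3J)^\kappa m_i^{-1/2}.
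\]
Using \eqref{eq:mertens} for the other two sums, the contribution is at most
\[
(m_i-m_{i+1})\,m_i^{-1/2}\,(\log R)^{O(K)}\big(1+(3J)^\kappa/L\big).
\]
These bounds sum to the required amount, because
\[
\sum_i(m_i-m_{i+1})m_i^{-1/2}\le2\sum_i\big(m_i^{1/2}-m_{i+1}^{1/2}\big)\le2.
\]
The process stops after finitely many steps and leaves mass less than $R^{-2}$. Since $\tau\le R^2$, what is left contributes $O(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:conv}}\label{sec:conv}

Put $a(t)=\theta t^2+t+r(t)$. Fix $1<\rho\le2$, and let $N_j=\rho^j$ and $I_j=(N_j,N_{j+1}]$. Fix also an even Schwartz function $\psi\ge0$ of integral $1$, with $\widehat\psi$ supported in some interval $[-B,B]$. For functions on $\R$, define
\[
A_jg(x)=\frac1{|I_j|}\sum_{n\in I_j}g(x+a(n)),\qquad
M_jg(x)=\avg_{t\in I_j}\,g(x+\theta t^2),\qquad
\Psi g=\psi*g .
\]
We use the same symbols for the corresponding operators along a flow. Implied constants may depend on $\theta$, $r$, $p$, $\rho$, $\psi$, and any other fixed parameter, but never on $J$. The theorem follows from a maximal inequality over blocks of scales.

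\begin{prop}\label{prop:block}
Under either hypothesis of Theorem~\ref{thm:conv}, for all large $J$ and all $g\in L^p(\R)$,
\[
\Big\lVert\max_{J\le j<1.1J}|(A_j-M_j)\Psi g|\Big\rVert_p\ll e^{-\frac12\sqrt{\log J}}\,\norm{g}_p .
\]
\end{prop}

The proof is given in Section~\ref{ss:block}. We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Let $G\in L^p(X\times[0,1))$, and let $G^*$ be its conditional expectation on the sets invariant under the suspension. Transfer Proposition~\ref{prop:block} to this flow and sum over $J=1.1^i$. The bounds are summable, so $(A_j-M_j)\Psi G\to0$ almost everywhere. Birkhoff's theorem for flows and an integration by parts give $M_j\Psi G\to G^*$ almost everywhere. Adding up the blocks $I_j$, we obtain
\begin{equation}\label{eq:flow}
\lim_{j\to\infty}\frac1{N_j}\sum_{n\le N_j}\Psi G\big(\widetilde T_{a(n)}(x,s)\big)=G^*(x,s)
\quad\text{almost everywhere.}
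\end{equation}

Now let $f\in L^p(\mu)$ be non-negative, let $0<\eps<1$, and take
\[
G(x,s)=\sum_{m\in\Z}\one_{[-\eps,1+\eps]}(s-m)f(T^mx).
\]
Then $G^*(x,s)=(1+2\eps)f^*(x)$. Choose $\psi$ with mass at least $1-\eps$ in $[-\eps/2,\eps/2]$. For $0\le s\le\eps/2$ and all $t$,
\begin{equation}\label{eq:majorant}
(1-\eps)f(T^{\floor t}x)\le\Psi G\big(\widetilde T_t(x,s)\big).
\end{equation}
For almost every $x$, some such $s$ satisfies \eqref{eq:flow}. Comparing each $N$ with the next $N_j$ gives
\[
\limsup_{N\to\infty}\frac1N\sum_{n\le N}f(T^{\floor{a(n)}}x)\le\rho\,\frac{1+2\eps}{1-\eps}\,f^*(x).
\]
Letting $\rho\to1$ and $\eps\to0$, the upper limit is at most $f^*$. Apply this bound to $m-\min(f,m)$. It shows that the lower limit for $f$ is at least $\min(f,m)^*$, which increases to $f^*$ as $m\to\infty$. The general case follows by linearity.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}
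We begin with denominators that have few prime factors.

\begin{lemma}\label{lem:bulk}
Let $s\ge2$ be an even integer, and let $U$ be an interval of length $H\ge R^s$. Let $F$ be as in \eqref{eq:F}, with $c_\alpha=0$ whenever $\omega(q(\alpha))>D$. Then
\[
\norm{F}_{L^s(U)}\le4\,s^{D/2}L^{-1/2}[F].
\]
Moreover, every $g\in L^2(U)$ satisfies
\begin{equation}\label{eq:bessel}
\sum_{\alpha\in\Sigma}\big|\avg_{y\in U}\,g(y)e(-\alpha y)\big|^2\le8\norm{g}_{L^2(U)}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $F$ has period $Q_0=\operatorname{lcm}\{q:q\le R\}$. Write $\norm{\cdot}_s$ for the norm on the probability space $\R/Q_0\Z$. The non-zero frequencies of $|F|^s$ have size at least $R^{-s}\ge1/H$. Integrating against $W((x-x_0)/H)$, with $x_0\in U$, therefore gives
\[
\norm{F}_{L^s(U)}^s\le8\norm{F}_s^s .
\]
For $s=2$, this inequality is dual to \eqref{eq:bessel}.

For a prime $\ell$ and $i\ge0$, let $\mathcal E_i$ retain the frequencies whose denominators are not divisible by $\ell^{i+1}$. This operator is the average over a finite group of translations of $\R/Q_0\Z$, so it is a conditional expectation. Repeated use of Lemma~\ref{lem:RX} gives
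\[
\norm{F}_s^2\le\norm{\mathcal E_0F}_s^2+(s-1)\sum_{i\ge1}\norm{(\mathcal E_i-\mathcal E_{i-1})F}_s^2 .
\]
Let $F_q$ be the part of $F$ with denominator $q$. Applying the last inequality to each prime in turn yields
\[
\norm{F}_s^2\le\sum_q(s-1)^{\omega(q)}\norm{F_q}_s^2 .
\]
At most $2q/L$ elements of $\Sigma$ have denominator $q$. By Cauchy--Schwarz, $\norm{F_q}_\infty^2\le(2/L)[F_q]^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Partition $U$ according to the index at which the maximum is attained. Cut the resulting sets into at most $2J$ pieces, each of measure at most $H/J$. It now suffices to show that
\begin{equation}\label{eq:smallset}
\frac JH\int_E|F|^2\ll e^{-\sqrt{\log J}}
\end{equation}
whenever $[F]\le1$, $E\subset U$, and $|E|\le H/J$.

Choose $\gamma\in(1/2,1)$ and $\beta\in(1,2]$ such that $\log(1+\beta)<\gamma(1+\eps)\log2$, and set
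\[
K=(\log J)^\gamma,\qquad D=K(\log\log J)^2 .
\]
Write $F=F'+F''$, where $F'$ contains the terms with $\omega(q(\alpha))\le D$.

For the bulk, take $s=2\lceil5\log\log J\rceil$. Then $J^{2/s}\le L^{1/2}$ and $s^D=L^{o(1)}$. H\"older's inequality and Lemma~\ref{lem:bulk} give
\[
\frac JH\int_E|F'|^2\le J^{2/s}\norm{F'}_{L^s(U)}^2\ll L^{-1/3}\ll e^{-K}.
\]

For the tail, we use duality. The quantity $\frac JH\int_E|F''|^2$ is the supremum of $|\int F''g|^2$ over functions $g$ supported in $E$ with $\norm{g}_2^2\le J/H$. Any such $g$ has $\norm{g}_1\le1$. By Cauchy--Schwarz,
\begin{align*}
\Big|\int F''g\Big|^2
&\le\beta^{-D}\sum_{q\le R}\frac{\beta^{\omega(q)}}q\sum_{\substack{h\in\Z\\(h,q)=1}}W(Lh/q)\,|\widehat g(h/q)|^2\\
&=\beta^{-D}\iint g(x)\overline{g(y)}\,\Phi(x-y)\,dx\,dy .
\end{align*}
By Poisson summation, the kernel is
\[
\Phi(z)=\frac1L\sum_{m\in\Z}\widehat W\Big(\frac{z-m}L\Big)\nu(m),
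\qquad
\nu(m)=\sum_{q\le R}\frac{\beta^{\omega(q)}}q\sum_{\substack{h\bmod q\\(h,q)=1}}e(hm/q).
\]
The inner Ramanujan sum has absolute value at most $\sum_{d\mid(q,m)}d$. Hence
\[
|\nu(m)|\le\tau(m)\sum_{n\le R}\frac{2^{\omega(n)}}n\ll(\log R)^2\tau(m),
\]
and so
\[
|\Phi(z)|\ll\frac{(\log R)^2}L\sum_{|h|\le2L}\tau(\floor z+h).
\]
Let $w$ be the image of the measure $|g(x)g(y)|\,dx\,dy$ under the map $(x,y)\mapsto\floor{x-y}$. It is supported in $[-H,H]$, has mass at most $1$, and satisfies $w(m)\le\norm{g}_2^2\le J/H$. Thus Lemma~\ref{lem:divisor} applies. Our choice of $\beta$ and $\gamma$ ensures that $(3J)^\kappa\le L$ for large $J$. Therefore
\[
\Big|\int F''g\Big|^2\ll\beta^{-D}(\log R)^{O(K)}\ll e^{-K}.
\]
Since $K\ge\sqrt{\log J}$, this proves \eqref{eq:smallset}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:block}}\label{ss:block}
Fix $A\ge2$, to be chosen below. For large $J$, set
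\[
N=\rho^J,\qquad Z=N^{3/2},\qquad R=\lceil J^{C_1}\rceil,
\]
where $C_1\ge1$ is sufficiently large in terms of $A$. Throughout, $J\le j<1.1J$, so that $N\le N_j\le N^{1.1}$.

Call $J$ \emph{resonant} if some reduced fraction $u/v$ satisfies
\[
1\le v\le R,\qquad|v\theta-u|\le N^{-3/4}.
\]
There is at most one such fraction, and it is a convergent $u_k/v_k$. Since $\theta$ is irrational, $v$ tends to infinity with $J$. By \eqref{eq:cf},
\begin{equation}\label{eq:resonant}
\log v_{k+1}\gg J .
\end{equation}

In the resonant case, we dilate the line by $c=\theta/u$, where $|c|\asymp1/v$. This changes no operator norm, and we keep the names of the operators. Now $M_j$ averages along $ut^2$, and $A_j$ averages along
\[
a(t)/c=P(t)+\widetilde r(t),\qquad P(t)=ut^2+vt,\qquad\widetilde r(t)=\frac{(1-cv)t+r(t)}c .
\]
On $I_j$ we have $\widetilde r\,'\ll RN^{-3/4}$ and $\widetilde r\ll RN^{0.35}$. The multiplier of $\Psi$ becomes $\widehat\psi(\zeta/c)$. It is supported in $|\zeta|\le1/L$, where
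\[
L=1/(B|c|)\asymp v .
\]
Let $\phi$ be an even Schwartz function with $\one_{[-1,1]}\le\widehat\phi\le\one_{[-2,2]}$, and let $\Sigma=\Sigma(R,L)$. Define $B_j$ to be the operator with multiplier
\begin{equation}\label{eq:bj}
b_j(\zeta)=\sum_{\alpha\in\Sigma}\widehat\psi(\alpha/c)\,S(\alpha)\,\widehat\phi\big(Z(\zeta-\alpha)\big)\,
\avg_{t\in I_j}\,e\big((\zeta-\alpha)P(t)+\alpha\widetilde r(t)\big).
\end{equation}
If $J$ is not resonant, put $c=1$ and $B_j=0$. The next lemma needs no Diophantine hypothesis.

\begin{lemma}\label{lem:approx}
The operator $E_j=(A_j-M_j)\Psi-B_j$ satisfies $\norm{E_j}_{2\to2}\ll J^{-A}$.
\end{lemma}

\begin{proof}
Let $m_j$ and $\widetilde m_j$ be the multipliers of $A_j$ and $M_j$. Suppose first that $\zeta=c\xi$, with $|\xi|\le B$, and that $|m_j(\zeta)|\ge J^{-A}$. Cut $I_j$ into intervals of length $Y\asymp N_j^{0.94}$. On each of them, $r$ varies by $O(N^{-0.01})$. So on one of them, the sum of $e(\xi\theta n^2+\xi n)$ has size $\gg J^{-A}Y$.

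Translate that interval to the origin by an integer $n_0\ll N_j$. The coefficients become $\xi\theta$ and $\xi+2n_0\xi\theta$. Lemma~\ref{lem:weyl} gives $q\le J^{O(A)}$ with
\[
\norm{q\xi\theta}\le J^{O(A)}Y^{-2},\qquad\norm{q\xi}\le J^{O(A)}N_jY^{-2}.
\]
Thus there are integers $h_1,h_2$, with $q,|h_1|\le R$, such that
\[
|q\xi\theta-h_2|\le N^{-1.8},\qquad|q\xi-h_1|\le N^{-0.8}.
\]
It follows that $|h_1\theta-h_2|\le N^{-3/4}$. If $h_1=0$, then $h_2=0$ and $|\zeta|\ll N^{-1.8}$. Otherwise $J$ is resonant and $(h_2,h_1)=h(u,v)$ for an integer $h$, so that $|\zeta-h/q|\le N^{-1.8}$. We conclude that $|\widehat\psi(\zeta/c)m_j(\zeta)|\le J^{-A}$ unless $\zeta$ lies within $1/Z$ of $0$ or, in the resonant case, of a fraction with denominator at most $R$.

Next, let $J$ be resonant and let $\zeta=\alpha+\eta$, where $|\zeta|\le1$, $q(\alpha)\le R$, and $|\eta|\le2/Z$. The phase $\eta P+\zeta\widetilde r$ has derivative $O(RN^{-0.4})$ on $I_j$. Summing over residue classes modulo $q(\alpha)$, and discarding the negligible term $\eta\widetilde r$, we get
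\[
m_j(\zeta)=S(\alpha)\,\avg_{t\in I_j}\,e\big(\eta P(t)+\alpha\widetilde r(t)\big)+O(N^{-1/4}).
\]
Also $\widehat\psi(\zeta/c)=\widehat\psi(\alpha/c)+O(R/Z)$. Near the origin, whether or not $J$ is resonant, the same comparison of sum and integral gives
\[
m_j(\zeta)=\widetilde m_j(\zeta)+O(N^{-1/4})\qquad(|\zeta|\le2/Z).
\]
For $|\zeta|\ge1/Z$, integration by parts gives $\widetilde m_j(\zeta)\ll(|\zeta|N^2)^{-1}\le N^{-1/2}$. The arcs of radius $2/Z$ about the fractions are disjoint. Together, these estimates bound the multiplier of $E_j$ by $O(J^{-A})$ everywhere.
\end{proof}

\begin{lemma}\label{lem:major}
Let $J$ be resonant.
\begin{enumerate}
\item If $1<p<2$, and $s\ge4$ is a fixed even integer with $s/(s-1)\le p$, then
\[
\big\lVert\max_j|B_jg|\big\rVert_p\ll\big(J^{1/p-1/2+1/s+o(1)}L^{-1/2}+N^{-1/2}\big)\norm{g}_p .
\]
\item If $L\ge2^{(1+\eps)\log J/\log\log J}$ for a fixed $\eps>0$, then
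\[
\big\lVert\max_j|B_jg|\big\rVert_2\ll e^{-\frac12\sqrt{\log J}}\norm{g}_2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi_Z(z)=\phi(z/Z)/Z$. By \eqref{eq:bj},
\[
B_jg(x)=\sum_{\alpha\in\Sigma}\int k_j(\alpha,y-x)\,e(\alpha(x-y))\,g(y)\,dy,
\]
where
\[
k_j(\alpha,z)=\widehat\psi(\alpha/c)\,S(\alpha)\,\avg_{t\in I_j}\,e(\alpha\widetilde r(t))\,\phi_Z(z-P(t)).
\]
Let $Y_j=vN_j^2$ and $w_j(z)=Y_j^{-1}(1+|z|/Y_j)^{-2}$. As $t$ ranges over $I_j$, the distribution of $P(t)$ has density $O(1/Y_j)$ and is supported in $|z|\ll Y_j$. Since $Z\le Y_j$, Lemma~\ref{lem:gauss} gives
\[
|k_j(\alpha,z)|\ll q(\alpha)^{-1/2}w_j(z),\qquad|\partial_zk_j(\alpha,z)|\ll w_j(z)/Z .
\]

Partition $\R$ into intervals of length $H=\lceil N^{1/2}\rceil$. For two of them, $U$ and $U'$, let $z_{U,U'}$ be the left endpoint of $U'$ minus that of $U$. For $x\in U$ and $y\in U'$, replace $k_j(\alpha,y-x)$ by $k_j(\alpha,z_{U,U'})$. As $|\Sigma|\le2R^2$, we obtain for $x\in U$ that
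\[
B_jg(x)=F_{j,U}(x)+O\big(N^{-1/2}\mathcal Mg(x)\big),
\qquad
F_{j,U}=\sum_{U'}Hw_j(z_{U,U'})\,\mathcal T_{j,U,U'}g .
\]
Each operator $\mathcal T=\mathcal T_{j,U,U'}$ has the form
\[
\mathcal Tg(x)=\sum_{\alpha\in\Sigma}\frac{t_\alpha}{\sqrt{q(\alpha)}}\,e(\alpha x)\,\avg_{y\in U'}\,g(y)e(-\alpha y),
\qquad t_\alpha=O(1).
\]
By \eqref{eq:bessel}, $[\mathcal Tg]\ll\norm{g}_{L^2(U')}$.

Define $\bar g=\sum_U\norm{g}_{L^p(U)}\one_U$, with $p=2$ in case (2). Then $\norm{\bar g}_p=\norm{g}_p$. Since $H\le Y_j$,
\begin{equation}\label{eq:local}
\sum_{U'}Hw_j(z_{U,U'})\norm{g}_{L^p(U')}\ll\inf_U\mathcal M\bar g .
\end{equation}

In case (2), this shows that $[F_{j,U}]\ll\inf_U\mathcal M\bar g$. Proposition~\ref{prop:sharp} then gives
\[
\big\lVert\max_j|F_{j,U}|\big\rVert_{L^2(U)}\ll e^{-\frac12\sqrt{\log J}}\inf_U\mathcal M\bar g .
\]

In case (1), apply Lemma~\ref{lem:bulk} with $D=\max_{q\le R}\omega(q)=o(\log J)$. It shows that $\mathcal T\colon L^2(U')\to L^s(U)$ has norm at most $J^{o(1)}L^{-1/2}$. The adjoint of $\mathcal T$ has the same form, so the same bound holds from $L^{s/(s-1)}(U')$ to $L^2(U)$. By interpolation, it holds from $L^p(U')$ to $L^\sigma(U)$, where
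\[
1/\sigma=1/p-1/2+1/s,\qquad\sigma\ge2 .
\]
There are at most $J$ indices $j$, so \eqref{eq:local} yields
\[
\big\lVert\max_j|F_{j,U}|\big\rVert_{L^p(U)}
\le J^{1/\sigma}\max_j\norm{F_{j,U}}_{L^\sigma(U)}
\ll J^{1/\sigma+o(1)}L^{-1/2}\inf_U\mathcal M\bar g .
\]
In both cases, take $p$-th powers, sum over $U$, and apply the Hardy--Littlewood maximal theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
We first dispose of the errors $E_j$. If $p=2$, take $A=2$. If $p<2$, fix $p_0\in(1,p)$. Lemma~\ref{lem:major}(1) gives $\norm{E_j}_{p_0\to p_0}\ll J$ for every fixed $A$. Interpolating with Lemma~\ref{lem:approx}, we may choose $A$ so that $\norm{E_j}_{p\to p}\ll J^{-2}$. In either case,
\[
\big\lVert\max_j|E_jg|\big\rVert_p\ll J^{-1}\norm{g}_p .
\]
This settles the non-resonant $J$.

Suppose that $J$ is resonant. By \eqref{eq:resonant}, $\log J\le\log\log v_{k+1}+O(1)$. Under hypothesis (1) of Theorem~\ref{thm:conv}, there is a fixed $\Lambda'<1/\log2$ such that
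\[
\log J\le\Lambda'\log v\,\log\log v\le(\Lambda'+o(1))\log v\,\log\log J,
\]
where we used $v\le R$. Since $L\asymp v$, Lemma~\ref{lem:major}(2) applies.

Under hypothesis (2), the same bound on $\log J$ gives $L\ge J^{2/p-1+\eps}$ for some fixed $\eps>0$. Taking $s>4/\eps$ large enough in Lemma~\ref{lem:major}(1), we obtain the bound $O(J^{-\eps/5})$. This is stronger than required.
\end{proof}

\section{Proof of Theorem~\ref{thm:div}}\label{sec:div}

Throughout this section, $(X,\mu,T)$ is non-atomic and ergodic. For a large index $k$, write
\[
u=u_k,\quad v=v_k,\quad v'=v_{k+1},\quad c=\theta/u,\quad J=\log v',\quad P(n)=un^2+vn .
\]
The following proposition is a periodic version of the interval criterion of \cite{LM}.

\begin{prop}\label{prop:window}
Let $0<\eps\le1/2$, and let $k$ be large in terms of $\eps$. Let $V\subset\Z$ be a union of residue classes modulo $Q$, of density $d(V)$, and suppose that $|c|Q\le J/2$. Then for every $\eta>0$ there is a set $E\subset X$ with $\mu(E)\ll_\eps v\,d(V)$ and the following property. For all $x$ outside a set of measure $\eta$, some $t\in[(v')^{1/4},(v')^{3/4}]$ satisfies
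\[
T^{a_\theta(n)}x\in E\quad\text{for all }n\in[t,t/\eps]\text{ with }P(n)\in V .
\]
\end{prop}

\begin{proof}
By \eqref{eq:cf}, $|1-cv|\le1/v'$. Hence
\[
|a_\theta(n)-cP(n)-\log n|\le2\qquad(n\le v').
\]
Let $E_0$ be the set of integers within distance $2+\log(1/\eps)$ of $cV$. Its density in all sufficiently long intervals is $O_\eps(d(V)/|c|)$, which is $O_\eps(v\,d(V))$.

As $t$ runs through the stated range, $\log t$ covers an interval of length $J/2\ge|c|Q$. So for each $m\in\Z$ there is a $t$ with $m+\log t\in cQ\Z$. If $n\in[t,t/\eps]$ and $P(n)\in V$, then $n\le v'$ and $m+a_\theta(n)\in E_0$.

Take a Rokhlin tower that covers all but $\eta/2$ of $X$ and whose height is much greater than $\eta^{-1}\max_{n\le v'}|a_\theta(n)|$. Let $E$ be the union of the levels indexed by $E_0$. The conclusion holds on every level farther than $\max_{n\le v'}|a_\theta(n)|$ from both ends.
\end{proof}

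\begin{proof}[Proof of Theorem~\ref{thm:div}(1)]
Choose $\delta>0$ such that
\[
\log J\ge\frac{1+2\delta}{\log2}\,\log v\,\log\log v
\]
for infinitely many $k$, and consider only those $k$. Let $m=\floor{(1+\delta)\log v/\log2}$, and let $Q$ be the product of the first $m$ primes not dividing $2u$. These are among the first $O(\log v)$ primes, so each is $O(\log v\log\log v)$. Thus
\[
\log Q\le(1+o(1))\,m\log\log v,
\]
and $|c|Q\le J/2$ for large $k$. Put $V=P(\Z)+Q\Z$. The quadratic $P$ takes $(\ell+1)/2$ values modulo each prime $\ell\mid Q$, so
\[
v\,d(V)=v\prod_{\ell\mid Q}\frac{\ell+1}{2\ell}\le v\,2^{-m}(m+1)\longrightarrow0 .
\]
For the set $E$ of Proposition~\ref{prop:window}, the average of $\one_E$ at $N=\floor{t/\eps}$ is at least $1-2\eps$.

Given $0<\eps_0<1$, we can therefore choose sets $E_i$ and integers $1=n_0<n_1<\cdots$ inductively so that
\begin{itemize}
\item $\mu(E_i)<\eps_02^{-i}/n_{i-1}$;
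\item outside a set of measure $2^{-i}$, the average of $\one_{E_i}$ exceeds $1-2^{-i}$ at some $N\in(n_{i-1},n_i]$.
\end{itemize}
Almost every point lies in only finitely many $E_i$. Let $E$ consist of the points of $\bigcup_iE_i$ whose last such index is even. Then $\mu(E)<\eps_0$.

The set of $x$ such that $T^{a_\theta(n)}x\in\bigcup_{i'>i}E_{i'}$ for some $n\le n_i$ has measure at most $2^{-i}$. By the Borel--Cantelli lemma, the following holds for almost every $x$ and all large $i$. At some $N\in(n_{i-1},n_i]$, the average of $\one_E$ exceeds $1-2^{-i}$ if $i$ is even, and is below $2^{-i}$ if $i$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}(2)]
Choose $\delta>0$ such that $J\ge v^{p/(2-p)+\delta}$ for infinitely many $k$, and consider only those $k$. Put $y=(J/(2|c|))^{1/2}\asymp(Jv)^{1/2}$. Since $y\gg v$, only boundedly many primes in $[y/2,y]$ divide $2u$. Pick a prime $\ell$ in this interval that does not, and solve $2un_0+v\equiv0\pmod\ell$. Then
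\[
n\equiv n_0\pmod\ell\quad\Longrightarrow\quad P(n)\equiv P(n_0)\pmod{\ell^2}.
\]
Apply Proposition~\ref{prop:window} with $\eps=1/2$, $Q=\ell^2$, and $V=P(n_0)+\ell^2\Z$. We obtain $\mu(E)\ll v/\ell^2\ll1/J$. Since $t\ge e^{J/4}$ is much larger than $\ell$, the average of $\ell\,\one_E$ at $N=\floor{2t}$ is at least $1/3$, outside a set of measure $\eta$. Moreover,
\[
\norm{\ell\,\one_E}_p^p\ll v^{p/2}J^{p/2-1}\longrightarrow0 .
\]
Along a subsequence of the indices $k$, we thus obtain functions $f_i\ge0$ with $\norm{f_i}_p\le2^{-i}$ and with some average at least $1/3$ outside a set of measure $2^{-i}$. By the Borel--Cantelli lemma, the averages of $f=\sum_iif_i\in L^p$ are unbounded almost everywhere.
\end{proof}

\section{Proof of Theorem~\ref{thm:log}}\label{sec:log}

We use the notation of Section~\ref{sec:conv}, with $r(t)=\log t$, and choose $\rho$ so that $B\log\rho\le1/2$.

\begin{lemma}\label{lem:logblock}
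For every irrational $\theta$ and every $1<\sigma\le1.1$,
\[
\Big\lVert\frac1J\sum_{J\le j<\sigma J}(A_j-M_j)\Psi\Big\rVert_{2\to2}\ll J^{-1/4}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:approx}, it is enough to show that $\sum_jb_j(\zeta)\ll J^{3/4}$ for resonant $J$. For a given $\zeta$, at most one $\alpha$ contributes to \eqref{eq:bj}, and it does not depend on $j$. If $q(\alpha)>J^{1/2}$, the bound follows from Lemma~\ref{lem:gauss}.

Otherwise $\xi=\alpha/c$ satisfies $J^{-1/2}\ll|\xi|\le B$. The phase in \eqref{eq:bj} is $\xi\log t+\beta_1t+\beta_2t^2$, with coefficients independent of $j$. Put $\kappa_j=|\beta_1|N_j+|\beta_2|N_j^2$, so that $\kappa_{j+1}\ge\rho\kappa_j$. When $\kappa_j\le1$, the average over $I_j$ equals
\[
e(j\xi\log\rho)\,\avg_{t\in(1,\rho]}\,e(\xi\log t)+O(\kappa_j).
\]
When $\kappa_j>1$, it is $O(\kappa_j^{-1/2})$ by van der Corput's lemma, since $e(\xi\log t)$ has variation $O(1)$ on $I_j$. Summing these three geometric series gives $O(1+1/|\xi|)=O(J^{1/2})$.
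\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
We may assume that $1<p\le2$. The operator in Lemma~\ref{lem:logblock} is uniformly bounded on $L^1$. By interpolation, its norm on $L^p$ is $O(J^{-\delta})$ for some $\delta>0$, which is summable over $J=\sigma^i$. Transferring to the suspension, we find that
\[
\frac1J\sum_{0\le j<J}A_j\Psi G\longrightarrow G^*
\]
almost everywhere along $J=\sigma^i$.

Let $f\ge0$, and choose $G$ and $\psi$ as in \eqref{eq:majorant}. On $I_j$ we have $1/n\le(\rho-1)/|I_j|$. Comparing each $N$ with the next number of the form $\rho^{\sigma^i}$ gives
\[
\limsup_{N\to\infty}\frac1{\log N}\sum_{n\le N}\frac{f(T^{a_\theta(n)}x)}n
\le\sigma\,\frac{\rho-1}{\log\rho}\,\frac{1+2\eps}{1-\eps}\,f^*(x).
\]
Let $\sigma,\rho\to1$ and then $\eps\to0$. The matching lower bound follows by truncation, as in the proof of Theorem~\ref{thm:conv}.
\end{proof}

\end{document}
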